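\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\Rep}{Re}
\DeclareMathOperator{\li}{li}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Speiser's criterion for $L(s,\chi)$]
{A short proof of Speiser's criterion for Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M06, 11M26}
\keywords{Dirichlet $L$-function, derivative, Speiser's theorem}
\begin{abstract}
Akatsuka and Suriajaya characterized the generalized Riemann hypothesis for
a Dirichlet $L$-function of large conductor by the zeros of its derivative.
We give a short proof, for the same conductors, by applying the maximum
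principle to $L/L'$. We also shorten the proofs of their zero-free regions
and counting formulas for $L'(s,\chi)$, obtaining larger regions and the
error term $O(\log(qT))$. No machine computation is needed.
\end{abstract}
\maketitle

\section{Introduction}
Write $L(s)=L(s,\chi)$, $s=\sigma+it$, for the $L$-function of a primitive
character $\chi$ of conductor $q>1$, and let $\chi(-1)=(-1)^\kappa$ with
$\kappa\in\{0,1\}$. Continuing work of Y\i ld\i r\i m \cite{Yi}, Akatsuka
and Suriajaya \cite{AS} located the zeros of $L'$ in $\sigma\le0$, counted
those in $\sigma>0$, and arrived at an analogue of Speiser's criterion
\cite{Sp} for the generalized Riemann hypothesis (GRH). Our principal aim
is a simpler proof of that criterion, which is Theorem \ref{Speiser} below.
The same tools shorten the proofs of the other theorems of \cite{AS}, so we
treat them all, in their original order.

Let $\Theta$ be the supremum of the real parts of the zeros of $L$.
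The first two theorems dispose of the zeros that Y\i ld\i r\i m called
vagrant.
\begin{Theorem}\label{Free}
We have $L'(s)\ne0$ in each of the following cases:
\begin{enumerate}
\item $\sigma\le1-\Theta$, $|t|\ge5/\log q$ and $L(s)\ne0$;
\item $\sigma\le-q^2$ and $|t|\ge4/\log|\sigma|$.
\end{enumerate}
\end{Theorem}
\begin{Theorem}\label{Trivial}
The zeros of $L'$ in $\sigma\le0$ have the following properties.
\begin{enumerate}
\item For each integer $j\ge1$ there is no zero on $\sigma=1-\kappa-2j$,
and there is exactly one zero $\alpha_j$ in $|\sigma+2j+\kappa|<1$.
It satisfies $\alpha_j=-2j-\kappa+O(1/\log(jq))$.
\item If $\kappa=0$ and $q\ge7$, or if $\kappa=1$ and $q\ge23$, the number
of zeros in $-1-\kappa\le\sigma\le0$ is $\kappa$.
\end{enumerate}
\end{Theorem}
\begin{Remark}
These are \cite[Theorems 1.1--1.4]{AS}, with $5$ and $4$ in place of $6$
and $12$. The reflection formula for $\Gamma$ will replace the computer
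calculations made there.
\end{Remark}

Next let $m$ be the least prime not dividing $q$; Chebyshev's estimate
gives $m\ll\log q$. Let $N_1(T,\chi)$ count the zeros $\beta'+i\gamma'$ of
$L'$ with $\beta'>0$ and $|\gamma'|\le T$.
\begin{Theorem}\label{Count}
If $T\ge2$, then
\begin{equation}\label{count1}
N_1(T,\chi)=\frac T\pi\log\frac{qT}{2\pi em}+O(\log(qT)).
\end{equation}
If also $qT>2\pi$, so that the right-hand side is defined, then
\begin{equation}\label{count2}
\begin{aligned}
\sum_{\beta'>0,\,|\gamma'|\le T}\Bigl(\beta'-\frac12\Bigr)
&=\frac T\pi\Bigl(\log\log\frac{qT}{2\pi}+\frac12\log m-\log\log m\Bigr)\\
&\quad-\frac2q\li\Bigl(\frac{qT}{2\pi}\Bigr)+O(\log(qT)),
\end{aligned}
\end{equation}
where $\li(x)=\int_2^x du/\log u$.
\end{Theorem}
\begin{Remark}
The error terms in \cite[Theorems 1.5 and 1.6]{AS} are
$O(m^{1/2}\log(qT))$. Under GRH, Ge \cite{Ge} proved \eqref{count1} with
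the error term
\[
O\Bigl(\frac{\log(qT)}{\log\log(qT)}+\sqrt{m\log(2m)\log(qT)}\Bigr).
\]
\end{Remark}

We come to the main theorem. Let $N^-(\chi)$ and $N_1^-(\chi)$ be the
numbers of zeros, possibly infinite, of $L$ and $L'$ in the strip
\[
\mathcal S=\{s:0<\sigma<1/2\}.
\]
\begin{Theorem}\label{Speiser}
Assume that $\kappa=0$ and $q\ge216$, or that $\kappa=1$ and $q\ge23$. Then
\[
N_1^-(\chi)=N^-(\chi)+1-\kappa.
\]
In particular, the following statements are equivalent:
\begin{enumerate}
\item[(i)] $L$ has no zero in $\mathcal S$.
\item[(ii)] $L'$ has exactly one zero in $\mathcal S$ if $\chi$ is even,
and none if $\chi$ is odd.
\end{enumerate}
\end{Theorem}
The implication (i)$\Rightarrow$(ii) is due to Y\i ld\i r\i m \cite{Yi},
and the equivalence is \cite[Theorems 1.7 and 1.8]{AS}. Speiser's argument
for $\zeta(s)$ was geometric; see \cite{Ar}. The proofs for $L$-functions
known to us follow Levinson and Montgomery \cite{LM} instead; see
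\cite{AS,GS} and the references in \cite[\S2]{Ga}. They first compare the
numbers of zeros of $L$ and $L'$ up to height $T$ within $O(\log T)$,
using indented contours and bounds for $\arg L$ and $\arg L'$. To remove
the error term, one then proves a dichotomy: either the comparison is
exact at arbitrarily large heights, or $L$ has $\gg T$ zeros in
$\mathcal S$ up to height $T$.

Our proof needs neither step. On the edges of $\mathcal S$ the quotient
$L/L'$ is bounded and has nonpositive real part. If $L'$ has finitely many
zeros in $\mathcal S$, the maximum principle keeps $L/L'$ bounded at both
ends of the strip. The argument principle for $L/L'-\varepsilon\cos s$
then gives (ii)$\Rightarrow$(i).
\begin{Remark}
A proof of GRH has recently been announced; see \cite{Li}. It would make
(i) true for every $\chi$. We use neither that work nor any zero-free
region inside the critical strip.
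\end{Remark}

The quantitative comparison is no longer needed for the criterion, but it
takes only a few more lines. Let $N^-(T,\chi)$ and $N_1^-(T,\chi)$ count
the zeros of $L$ and $L'$ in $\mathcal S$ with $|t|\le T$.
\begin{Theorem}\label{Quant}
For every $\chi$ and every $T\ge2$,
\[
N_1^-(T,\chi)=N^-(T,\chi)+O(\log(qT)).
\]
\end{Theorem}
\begin{Remark}
This is in \cite{GS} for fixed $\chi$, and in \cite[Theorem 1.9]{AS} with
an additional factor $m^{1/2}$ in the error term.
\end{Remark}

Section 2 contains the common tools and Theorems \ref{Free} and
\ref{Trivial}. Theorem \ref{Count} is proved in \S3, and Theorems
\ref{Speiser} and \ref{Quant} in \S4. For Theorem \ref{Speiser} alone, the
reader needs only cases (1) and (2) of Proposition \ref{Sign}, and may pass
from Lemma \ref{Rect} directly to \S4.

\subsection*{Notation}
Zeros are counted with multiplicity unless they are called distinct.
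The zeros of $L$ in $0<\sigma<1$ are written $\rho=\beta+i\gamma$. Its
other zeros are simple and lie at $-\kappa-2j$, $j\ge0$. We put
$\psi=\Gamma'/\Gamma$ and write $c_E$ for Euler's constant. Implied
constants are absolute, except in \eqref{root}. Note that $q\ge3$.

\section{The sign of $\Rep(L'/L)$ and zeros in $\Rep(s)\le0$}
As in \cite{LM,Yi,AS}, we look for sets on which $\Rep(L'/L)$ is negative.
The Hadamard product gives \cite[Corollary 10.18]{MV}
\begin{equation}\label{Had}
\Rep\frac{L'}L(s)=-\frac{A(s)}2+\sum_\rho\frac{\sigma-\beta}{|s-\rho|^2},
\qquad A(s)=\log\frac q\pi+\Rep\psi\Bigl(\frac{s+\kappa}2\Bigr).
\end{equation}
The map $\rho\mapsto1-\overline\rho$ permutes the zeros $\rho$. Hence the
sum vanishes for $\sigma=1/2$, and its terms are nonpositive for
$\sigma\le1-\Theta$, in particular for $\sigma\le0$. Away from the zeros
of $L$ we therefore have
\begin{equation}\label{basic}
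\Rep\frac{L'}L(s)\le-\frac{A(s)}2
\qquad\text{if $\sigma\le1-\Theta$ or $\sigma=1/2$.}
\end{equation}
We also record the functional equation in the form \cite[p.~352]{MV}
\begin{equation}\label{FE}
\frac{L'}L(s)=-\frac{L'}L(1-s,\overline\chi)-\log\frac q{2\pi}-\psi(1-s)
+\frac\pi2\cot\frac{\pi(s+\kappa)}2.
\end{equation}

\begin{Lemma}\label{Psi}
Suppose that $z=x+iy$ is not a pole of $\psi$.
\begin{enumerate}
\item If $x>0$, then $\Rep\psi(z)\ge\psi(x)$.
\item If $x\le0$ and $2x\in\Z$, then $\Rep\psi(z)\ge\psi(1-x)$.
\item If $y\ne0$, then $\Rep\psi(z)\ge\log|z|-1/|y|$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $p(u)=\Rep(1/(u+z))$, so that
\[
\Rep\psi(z)=\lim_{N\to\infty}\Bigl(\log N-\sum_{n=0}^{N-1}p(n)\Bigr).
\]
For $x>0$ we have $p(n)\le1/(n+x)$, which gives (1). For $2x\in\Z$ the
number $\psi(1-z)-\psi(z)=\pi\cot\pi z$ is purely imaginary, so (2)
follows from (1). For (3), note that $p(u)$ is the derivative of
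$\log|u+z|$. Hence
\[
\log|z|-\Rep\psi(z)=\sum_{n\ge0}\int_n^{n+1}(p(n)-p(u))\,du
\le\int_\R\max(-p'(u),0)\,du.
\]
The last integral is $1/|y|$, since $p$ falls from $0$ to $-1/(2|y|)$,
rises to $1/(2|y|)$, and falls to $0$.
\end{proof}

\begin{Proposition}\label{Sign}
There is an absolute constant $\delta>0$ such that
$\Rep(L'/L)(s)\le-\delta$ on each of the following sets, apart from the
zeros of $L$:
\begin{enumerate}
\item $\sigma=0$, provided that $\kappa=0$, $q\ge7$ or $\kappa=1$, $q\ge23$;
\item $\sigma=1/2$, provided that $\kappa=0$, $q\ge216$ or $\kappa=1$,
$q\ge10$;
\item $\sigma=1-\kappa-2j$, where $j\ge1$ is an integer;
\item $|t|\ge5/\log q$, with $\sigma\le1-\Theta$ or $\sigma=1/2$;
\item $|t|\ge4/\log|\sigma|$, with $\sigma\le-q^2$.
\end{enumerate}
\end{Proposition}
\begin{proof}
By \eqref{basic}, a positive lower bound for $A(s)$ is sufficient.

In the four cases of (1) and (2), Lemma \ref{Psi}(1),(2) gives
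$A(s)\ge\log(q/\pi)+\psi(x)$ with $x=1,\frac12,\frac14,\frac34$
respectively. The corresponding values of $\pi e^{-\psi(x)}$ are
\[
\pi e^{c_E}<5.6,\quad 4\pi e^{c_E}<22.4,\quad
8\pi e^{c_E+\pi/2}<215.4,\quad 8\pi e^{c_E-\pi/2}<9.4.
\]
This proves (1) and (2).

In (3), Lemma \ref{Psi}(2) gives $A(s)\ge\log(q/\pi)+\psi(j+\frac12)$.
Since $\psi$ increases on $(0,\infty)$, $\psi(3/2)=2-c_E-2\log2>0$ and
$\psi(5/2)>2/3$, only the case $q=3$, $j=1$ is left. There $\kappa=1$ and
$\sigma=-2$, and we use \eqref{FE} as in \cite{AS}. The cotangent is purely
imaginary and $\chi(3)=0$, so
\begin{align*}
\Rep\frac{L'}L(s)
&\le\frac{\log2}8+\int_3^\infty\frac{\log u}{u^3}\,du
+\log\frac{2\pi}3-\psi(3)\\
&<0.087+0.089+0.740-0.922<0.
\end{align*}

Finally, Lemma \ref{Psi}(3) gives
$A(s)\ge\log(q|s+\kappa|/2\pi)-2/|t|$. In (4) we apply $X\ge e\log X$ to
$X=q^{3/5}$, and in (5) we use $|\sigma|\ge9$. The results are
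\[
A(s)\ge\log\frac{5q^{3/5}}{2\pi\log q}\ge\log\frac{3e}{2\pi},\qquad
A(s)\ge\log\frac{3(|\sigma|-1)}{2\pi|\sigma|^{1/2}}\ge\log\frac4\pi
\]
respectively, and both bounds are positive.
\end{proof}
\begin{proof}[Proof of Theorem \ref{Free}]
Apply cases (4) and (5) of Proposition \ref{Sign}.
\end{proof}

From now on we put
\[
g=L/L'.
\]
A zero $w$ of $L$ of multiplicity $k$ is a simple zero of $g$, with
$g'(w)=1/k$. So on the sets in Proposition \ref{Sign}, including the zeros
of $L$, the function $g$ is regular and
\begin{equation}\label{edge}
\Rep g\le0,\qquad |g|\le1/\delta.
\end{equation}
Moreover, if $\phi$ is a fixed entire function and $\varepsilon>0$ is
small, the implicit function theorem shows that $g-\varepsilon\phi$ has
exactly one zero near $w$, at
\begin{equation}\label{root}
w+k\phi(w)\varepsilon+O(\varepsilon^2).
\end{equation}
This observation takes the place of indented contours.

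\begin{Lemma}\label{Rect}
Let $\mathcal R$ be a closed rectangle with sides parallel to the axes.
Suppose that $g$ has no pole on $\partial\mathcal R$, and that $L$ has no
zero on the horizontal sides and no multiple zero on the left side. Let
$n$ count the zeros of $L$ in $\mathcal R$ with its right side removed,
and let $n_1$ count those of $L'$ in the interior. Then, for all small
$\varepsilon>0$,
\[
n-n_1=\frac1{2\pi}\Delta_{\partial\mathcal R}\arg(g-\varepsilon).
\]
In particular, $n=n_1$ if $\Rep g\le0$ on $\partial\mathcal R$.
\end{Lemma}
\begin{proof}
Let $d$ of the $n$ zeros be distinct. For small $\varepsilon$, each zero of
$g-\varepsilon$ in $\mathcal R$ is close to a zero of $g$ in $\mathcal R$.
By \eqref{root} with $\phi=1$, these zeros move to the right. Thus
$g-\varepsilon$ has $d$ zeros in the interior and none on the boundary. It
has $n_1-(n-d)$ poles in the interior, and the argument principle gives
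the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Trivial}]
By Theorem \ref{Free}, all zeros of $L'$ in $\sigma\le0$ have $|t|<5$. By
Proposition \ref{Sign}, none lies on an edge of the strips in question
(recall that $L'(0)\ne0$ when $\kappa=0$). Cut each strip off at $t=\pm5$.
Then \eqref{edge} and Lemma \ref{Rect} give the stated numbers of zeros.

For $s=-2j-\kappa+\eta$ with $0<|\eta|\le1$, the reflection formula and
Stirling's formula give $A(s)=\log(jq)-\Rep(2/\eta)+O(1)$. If $jq$ is
large, this is positive on the boundary of the square with center
$-2j-\kappa$ and side $8/\log(jq)$. By \eqref{basic} and Lemma \ref{Rect},
the square contains $\alpha_j$. For bounded $jq$ it is enough that
$|\alpha_j+2j+\kappa|<6$.
\end{proof}

\section{Counting zeros in $\Rep(s)>0$}
We compare $L'$ with $L$, whose zeros have already been counted; a similar
use of quotients appears in \cite{GeS}. Following \cite{AS}, we put
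\[
G(s)=-\frac{m^s}{\chi(m)\log m}L'(s).
\]
\begin{Proposition}\label{Arg}
Let $f$ be $L$ or $G$, let $|T|\ge2$, and suppose that $f\ne0$ on the line
$t=T$. Define $\arg f$ on this line by continuity, with limit $0$ as
$\sigma\to\infty$. Then
\[
\sup_{\sigma\ge-2}|\arg f(\sigma+iT)|
+\int_{-2}^\infty|\arg f(\sigma+iT)|\,d\sigma\ll\log(q|T|).
\]
\end{Proposition}
The proof uses Backlund's method. In \cite{AS} it is applied on one disc
of radius $\asymp m$. We use two discs, and keep the large one inside the
region of absolute convergence.
\begin{proof}
For $n>m$ we have $\log n/\log m\le(n/m)^2$ and $1/(n-1)\le m/n$. So for
either choice of $f$ the Dirichlet series gives
\begin{equation}\label{tail}
|f(s)-1|\le E(\sigma):=\sum_{n>m}\Bigl(\frac mn\Bigr)^{\sigma-2}
\le\frac m{\sigma-3}\le\frac{4m}\sigma\qquad(\sigma\ge4).
\end{equation}
Put $c=8m\ll\log q$. For $\sigma\ge c$ we have
$|\arg f|\le2E(\sigma)\le1$, and
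\[
\int_c^\infty E(\sigma)\,d\sigma\le\frac{E(c)}{\log(1+1/m)}\le m.
\]

The entire function $h(z)=\frac12(f(z+iT)+\overline{f(\overline z+iT)})$
equals $\Rep f(z+iT)$ for real $z$. Let $\nu(\sigma)$ count its zeros in
$[\sigma,c]$. Then $|\arg f(\sigma+iT)|\le\pi(\nu(\sigma)+1)$ for
$\sigma\le c$, so it remains to prove
\begin{equation}\label{nu}
\int_4^c\nu(\sigma)\,d\sigma\ll c,\qquad \nu(-2)\ll\log(q|T|).
\end{equation}

On the disc $|z-c|\le c-4$ we have $4\le\Rep z\le2c$ and
$|z|^2\le2c\Rep z$. Hence, by \eqref{tail}, the function $F(z)=(z/c)^2h(z)$
satisfies $|F|\le5$ there, while $|F(c)|\ge1/2$. Jensen's formula gives
\[
\sum_w\log\frac{c-4}{|w-c|}
+\frac1{2\pi}\int_0^{2\pi}\log\frac5{|F(c+(c-4)e^{i\theta})|}\,d\theta
\le\log10,
\]
where $w$ runs over the zeros of $h$ in the disc. The summands and the
integrand are nonnegative. A real zero $w\in[4,c]$ contributes at least
$(w-4)/c$. This proves the first bound in \eqref{nu}, and hence also
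$\nu(5)\ll c$.

Keeping only the integral over $|\theta-\pi|\le1/c$, we find a point $z_0$
with $|z_0-4|\le1$ and $|h(z_0)|\ge|F(z_0)|\ge10^{-\pi c}$. We have
$L(s)\ll(q(|t|+2))^{O(1)}$ for $\sigma\ge-12$
\cite[Corollary 10.10 and Lemma 10.15]{MV}. With Cauchy's inequality this
gives $|h(z)|\le(q|T|)^{O(1)}$ for $|z-z_0|\le14$. By Jensen's formula,
$h$ has $O(c+\log(q|T|))$ zeros in $|z-z_0|\le7$. That disc contains
$[-2,5]$, which proves the second bound in \eqref{nu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Count}]
By right continuity in $T$, we may assume that $LL'\ne0$ on $t=\pm T$.
Put $b=1+\kappa$. The functions $L$ and $L'$ have $O(1)$ zeros in
$-b\le\sigma\le0$: use Theorem \ref{Trivial}(2), and Theorem \ref{Free}
for the finitely many remaining characters. The number of zeros $\rho$
with $|\gamma|\le T$ is \cite[Chapter 16]{Da}
\begin{equation}\label{RvM}
N(T,\chi)=\frac T\pi\log\frac{qT}{2\pi e}+O(\log(qT)).
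\end{equation}

Apply the argument principle to $L'/L=-\chi(m)(\log m)m^{-s}G/L$ on the
rectangle $-b\le\sigma\le8m$, $|t|\le T$. By \eqref{tail}, there are no
zeros or poles farther to the right, and the argument changes by
$-2T\log m+O(1)$ along the right side. The change is $O(1)$ along the left
side by Proposition \ref{Sign}(3), and $O(\log(qT))$ along the other sides
by Proposition \ref{Arg}. Therefore
\begin{equation}\label{diff}
N_1(T,\chi)-N(T,\chi)=-\frac T\pi\log m+O(\log(qT)),
\end{equation}
and \eqref{count1} follows.

For $f=G$ and $f=L$, Littlewood's lemma \cite[\S3.8]{Ti} and Proposition
\ref{Arg} give
\[
2\pi\sum_w(\Rep w+b)=\int_{-T}^T\log|f(-b+it)|\,dt+O(\log(qT)),
\]
where $w$ runs over the zeros of $f$ in $\sigma>-b$, $|t|\le T$. We
subtract the two formulas, using \eqref{diff} and
$\sum_{|\gamma|\le T}(\beta-\frac12)=0$. This yields
\begin{gather*}
2\pi\sum_{\beta'>0,\,|\gamma'|\le T}\Bigl(\beta'-\frac12\Bigr)
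=I+T\log m-2T\log\log m+O(\log(qT)),\\
I=\int_{-T}^T\log\Bigl|\frac{L'}L(-b+it)\Bigr|\,dt.
\end{gather*}
Put $\ell(t)=\log(q|t|/2\pi)$. We must show that $I=2M(T)+O(\log(qT))$,
where
\[
M(T)=T\log\ell(T)-\frac{2\pi}q\li\Bigl(\frac{qT}{2\pi}\Bigr)
=\int_{4\pi/q}^T\log\ell(t)\,dt+O(1).
\]
For $|t|\le20$ we have $\delta\le|(L'/L)(-b+it)|\ll\log q$, by Proposition
\ref{Sign}(3) and \eqref{FE}. So this range contributes $O(\log q)$ to both
$I$ and $M(T)$.

For $|t|\ge20$ we have $\ell(t)>2$. By \eqref{FE} and Stirling's formula,
\[
-\frac{L'}L(-b+it)=\ell(t)+D(t)+O(1/|t|),\qquad
D(t)=\frac{L'}L(1+b-it,\overline\chi).
\]
Since $\sum n^{-2}\log n<1$, each power $D(t)^k$, $k\ge1$, has the form
$\sum_{n\ge2}a_nn^{it}$ with $\sum|a_n|\le1$. In particular, its integral
over any interval is $O(1)$. Now
\[
\log\Bigl|\frac{L'}L(-b+it)\Bigr|
=\log\ell(t)-\Rep\sum_{k\ge1}\frac{(-D(t))^k}{k\ell(t)^k}+O(1/|t|).
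\]
By the second mean value theorem, the $k$-th term has integral $O(2^{-k})$
over $20\le|t|\le T$. This proves \eqref{count2}.
\end{proof}

\section{Speiser's criterion}
Assume the hypothesis of Theorem \ref{Speiser}, so that \eqref{edge} holds
on both edges of $\mathcal S$. We shall twice use the inequality
\begin{equation}\label{cos}
\Rep\cos s=\cos\sigma\cosh t\ge e^{|t|}/4\qquad(s\in\overline{\mathcal S}).
\end{equation}
We also need Hadamard's minimum modulus theorem \cite[\S8.711]{Ti} in the
following form: if $f\not\equiv0$ is entire of order at most $1$, there
are arbitrarily large $r$ such that $|f(s)|>\exp(-r^2)$ on $|s|=r$. We
combine it with the classical argument of Phragm\'en and Lindel\"of.

\begin{Lemma}\label{Bounded}
If $N_1^-(\chi)$ is finite, then $g(s)$ is bounded for
$s\in\overline{\mathcal S}$ with $|s|$ large.
\end{Lemma}
\begin{proof}
Choose $r_0>1$ so that all poles of $g$ in $\overline{\mathcal S}$ lie in
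$|s|<r_0$. Let $K$ bound $|g|$ on the edges of $\mathcal S$ and on the arcs
$|s|=r_0$ in $\mathcal S$. Since $L$ and $L'$ are entire of order $1$, there
are arbitrarily large $r$ with $|g|\le\exp(2r^2)$ on $|s|=r$.

Fix $\eta>0$. When such an $r$ is large enough, \eqref{cos} shows that
$|g(s)e^{-\eta\cos s}|\le K$ on the boundary of
$\{s\in\overline{\mathcal S}:r_0\le|s|\le r\}$. By the maximum principle
the same holds inside. Letting $r\to\infty$ and then $\eta\to0$, we obtain
$|g(s)|\le K$ for $s\in\overline{\mathcal S}$, $|s|\ge r_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Speiser}]
Suppose first that $N_1^-(\chi)$ is finite, and let $\varepsilon>0$. By
\eqref{edge}, \eqref{cos} and Lemma \ref{Bounded}, the function
\[
g(s)-\varepsilon\cos s
\]
has negative real part on the boundary of the rectangle
$0\le\sigma\le1/2$, $|t|\le T$, for all large $T$. By the argument
principle it has as many zeros as poles in $\mathcal S$. Hence it has at
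most $N_1^-(\chi)$ zeros there.

Now take any $d$ distinct zeros of $L$ in $\mathcal S$. For small
$\varepsilon$ they give, by \eqref{root}, $d$ distinct zeros of
$g(s)-\varepsilon\cos s$ in $\mathcal S$. If $\kappa=0$, the trivial zero
$s=0$ gives one more, at $\varepsilon+O(\varepsilon^2)$. Thus
\[
d+1-\kappa\le N_1^-(\chi).
\]
This proves (ii)$\Rightarrow$(i), and it shows that $N^-(\chi)$ is finite.

Suppose next that $N^-(\chi)$ is finite. For $s\in\overline{\mathcal S}$,
only the finitely many terms with $\beta<1/2$ in \eqref{Had} can be
positive. As $|t|\to\infty$ they tend to $0$, while $A(s)\to\infty$ by
Stirling's formula. So $\Rep g\le0$ on the whole boundary of the above
rectangle when $T$ is large. Its left side contains $1-\kappa$ zeros of
$L$, and Lemma \ref{Rect} gives $N_1^-(\chi)=N^-(\chi)+1-\kappa$.

The identity therefore holds if either count is finite, and it is trivial
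if both are infinite.
\end{proof}

For the last proof we drop the restriction on $q$.
\begin{proof}[Proof of Theorem \ref{Quant}]
By \eqref{count1} and \eqref{RvM}, the zeros with $|t|\le6$ contribute
$O(\log q)$. We may thus assume that $T>6$ and that $LL'\ne0$ on $t=\pm T$.
Choose $T_0\in[5,6]$ with $LL'\ne0$ on $t=\pm T_0$, and apply Lemma
\ref{Rect} to the two rectangles $0\le\sigma\le1/2$, $T_0\le\pm t\le T$.
On each vertical side $\Rep(g-\varepsilon)<0$ by Proposition
\ref{Sign}(4), so the argument changes by at most $\pi$. On each
horizontal side, the change of $\arg(g-\varepsilon)$ tends to that of
$\arg L-\arg G$ as $\varepsilon\to0$. By Proposition \ref{Arg} this is
$O(\log(qT))$.
\end{proof}

\begin{thebibliography}{GeS}
\bibitem[AS]{AS} H. Akatsuka and A. I. Suriajaya,
Zeros of the first derivative of Dirichlet $L$-functions,
J. Number Theory {\bf 184} (2018) 300--329. Theorem numbers refer to
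arXiv:1604.08015.
\bibitem[Ar]{Ar} J. Arias de Reyna,
X-Ray of Riemann zeta-function, arXiv:math/0309433.
\bibitem[Da]{Da} H. Davenport,
Multiplicative number theory, third edition, Springer (2000).
\bibitem[Ga]{Ga} R. Garunk\v{s}tis,
Zeros of the extended Selberg class zeta-functions and of their
derivatives, arXiv:1904.03123.
\bibitem[GS]{GS} R. Garunk\v{s}tis and R. \v{S}im\.{e}nas,
On the Speiser equivalent for the Riemann hypothesis,
Eur. J. Math. {\bf 1} (2015) 337--350.
\bibitem[Ge]{Ge} F. Ge,
The number of zeros of $L'(s,\chi)$, Acta Arith. {\bf 190} (2019) 127--138.
\bibitem[GeS]{GeS} F. Ge and A. I. Suriajaya,
Note on the number of zeros of $\zeta^{(k)}(s)$, arXiv:2007.14617.
\bibitem[LM]{LM} N. Levinson and H. L. Montgomery,
Zeros of the derivatives of the Riemann zeta-function,
Acta Math. {\bf 133} (1974) 49--65.
\bibitem[Li]{Li} B. Liu,
On a complete written proof of the Generalized Riemann Hypothesis for
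Dirichlet $L$-functions, arXiv:2611.38136.
\bibitem[MV]{MV} H. L. Montgomery and R. C. Vaughan,
Multiplicative number theory I, Cambridge University Press (2007).
\bibitem[Sp]{Sp} A. Speiser,
Geometrisches zur Riemannschen Zetafunktion,
Math. Ann. {\bf 110} (1935) 514--521.
\bibitem[Ti]{Ti} E. C. Titchmarsh,
The theory of functions, second edition, Oxford University Press (1939).
\bibitem[Yi]{Yi} C. Y. Y\i ld\i r\i m,
Zeros of derivatives of Dirichlet $L$-functions,
Turkish J. Math. {\bf 20} (1996) 521--534.
\end{thebibliography}
\end{document}
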